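# Moduli of holomorphic triples without wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of the main theorem of Bradlow, García-Prada and Gothen on moduli of holomorphic triples over a curve of genus $g\ge2$. Two dimension counts for extensions of sheaves replace the gauge theory and the wall-crossing. The proof also gives non-emptiness throughout the interior of the parameter range. It lowers the bound for irreducibility from $\alpha\ge 2g-2$ to $\alpha\ge g-1$, which is sharp. We also correct the fibre dimension in the equal-rank case of the original statement.

## 1. Introduction

Let $X$ be a smooth connected projective complex curve of genus $g\ge2$, with canonical bundle $\omega$. A *triple* $T=(E_1,E_2,\phi)$ consists of two vector bundles and a map $\phi\colon E_2\to E_1$. Its *type* is $(n_1,n_2,d_1,d_2)$, where $n_i=\operatorname{rk}E_i$ and $d_i=\deg E_i$. For $\alpha\in\mathbb R$, its $\alpha$-slope is
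$$\mu_\alpha(T)=\frac{d_1+d_2+\alpha n_2}{n_1+n_2}.$$
A *subtriple* is a pair of subsheaves $(E_1',E_2')$ with $\phi(E_2')\subset E_1'$. Stability, semistability and polystability are defined from $\mu_\alpha$ as usual.

Fix a type with $n_1,n_2\ge1$. Let $\mathcal N_\alpha\supset\mathcal N^s_\alpha$ be the moduli spaces of $\alpha$-polystable and $\alpha$-stable triples. Let $M(n,d)\supset M^s(n,d)$ be those of polystable and stable bundles. Put $\mu_i=d_i/n_i$ and
$$\alpha_m=\mu_1-\mu_2,\qquad \alpha_M=\frac{2\max(n_1,n_2)}{|n_1-n_2|}\,\alpha_m\quad(\alpha_M=\infty\text{ if }n_1=n_2),$$
$$\delta=(g-1)(n_1^2+n_2^2-n_1n_2)+n_2d_1-n_1d_2 .$$

**Theorem.**

**(1)** *A triple is $\alpha_m$-polystable if and only if $\phi=0$ and $E_1,E_2$ are polystable. Moreover $\mathcal N_{\alpha_m}\cong M(n_1,d_1)\times M(n_2,d_2)$, which is non-empty and irreducible.*

**(2)** *Let $\alpha_m<\alpha<\alpha_M$. If $n_1=n_2$, assume $d_1\ge d_2$.*

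**(a)** *$\mathcal N^s_\alpha$ is non-empty.*

**(b)** *If $\alpha\ge 2g-2$, then $\mathcal N^s_\alpha$ is smooth.*

**(c)** *If $\alpha\ge g-1$, then $\mathcal N^s_\alpha$ is irreducible of dimension $\delta+1$. If $\alpha>g-1$, then the stack of $\alpha$-semistable triples is irreducible, and hence so is $\mathcal N_\alpha$.*

**(d)** *If $\alpha\ge g-1$, then $\mathcal N^s_\alpha$ is birational to the following variety.*

- *For $n_1>n_2$: a $\mathbb P^N$-fibration over $M^s(n_1-n_2,d_1-d_2)\times M^s(n_2,d_2)$, with $N=n_2d_1-n_1d_2+n_2(n_1-n_2)(g-1)-1$.*
- *For $n_1<n_2$: a $\mathbb P^N$-fibration over $M^s(n_2-n_1,d_2-d_1)\times M^s(n_1,d_1)$, with $N=n_2d_1-n_1d_2+n_1(n_2-n_1)(g-1)-1$.*
- *For $n_1=n_2=n$ and $d=d_1-d_2$: a fibration over $M^s(n,d_2)\times\operatorname{Sym}^dX$ whose general fibre is $(\mathbb P^{n-1})^d$, and so is birational to $\mathbb P^{(n-1)d}$. If $\gcd(n,d_2)=1$, this fibration is birational to the product of its base with $\mathbb P^{(n-1)d}$.*

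**(3)** *If $n_1\ne n_2$ and $\mu_1>\mu_2$, then $\mathcal N_{\alpha_M}$ is non-empty and irreducible, and*
$$\mathcal N_{\alpha_M}\cong\begin{cases}M(n_2,d_2)\times M(n_1-n_2,d_1-d_2)&\text{if }n_1>n_2,\\ M(n_1,d_1)\times M(n_2-n_1,d_2-d_1)&\text{if }n_1<n_2.\end{cases}$$

### Relation to the original statement

With $\alpha\ge2g-2$ in (2), this gives Theorem A of [BGG]. Two points in the printed statement need repair.

First, the hypotheses $d_1\ge d_2$ in (2) and $\mu_1>\mu_2$ in (3) are standing assumptions in §§7–8 of [BGG], but Theorem A omits them. They are needed. There is no stable triple of type $(1,1,0,1)$, and if $\mu_1=\mu_2$ then (1) and (3) would give one space two different dimensions.

Second, for equal ranks Theorem A gives the fibre as $\mathbb P^{nd-1}$. The moduli space has dimension $n^2(g-1)+nd+1$ and the base has dimension $n^2(g-1)+d+1$, so this is false unless $d=1$. The space $\mathbb P^{nd-1}=\mathbb P\operatorname{Ext}^1(\mathcal O_D,E_2)$ used in [BGG] must still be divided by $\operatorname{Aut}(\mathcal O_D)$. This gives the fibre in (2d), and for $d=1$ the two statements agree. Section 7 shows that our fibration cannot in general be replaced by a $\mathbb P^{(n-1)d}$-fibration compatibly with the map to the base.

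### Previous proofs

The proof in [BGG] describes the moduli space for large $\alpha$ and then follows it across the critical values of $\alpha$. The loci that change are bounded using an inequality for the Euler characteristic of a pair of triples. That inequality comes from the Hitchin–Kobayashi correspondences for triples and for chains of three bundles.

The most economical later treatment I know is by Bradlow, García-Prada, Gothen and Heinloth [BGGH]. It covers chains of any length, which I do not treat. For triples it gives non-emptiness and irreducibility of the semistable stack when $\alpha>2g-2$, and of the coarse space when $\alpha=2g-2$. It also crosses walls, using Harder–Narasimhan strata, results of [He], and the Euler characteristic inequality in the form [AGS, Prop. 4.5].

### What is new

The proof below uses no wall-crossing, gauge theory, Harder–Narasimhan strata or induction. It does not need the Euler characteristic inequality. For $n_1\ge n_2$ it runs as follows.

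1. Triples with $\phi$ injective are extensions of sheaves, so they form an irreducible stack.
2. One dimension count shows that the general such triple has $E_1$ stable. Since the stability inequalities are affine in $\alpha$, this triple is stable for all $\alpha\in(\alpha_m,\alpha_M)$ at once.
3. A second count shows that the non-injective stable triples are too few to fill a component.

The stability of $E_1$ in step 2 is Lange's conjecture, proved by Russo and Teixidor i Bigas [RT]. We do not quote it, because Proposition 3 proves it directly. To my knowledge that proof is new, as are the larger parameter ranges in (2a), (2c) and (2d) for arbitrary ranks.

Several ingredients are borrowed, and are reproved here. Counting maps by kernel, image and cokernel appears in [RT] for general bundles and in [GHS] for chains. The Serre duality argument for smoothness, the splittings at the endpoints, and the birational model for unequal ranks are those of [BGG]. The existence argument for equal ranks is close to one in [BGGH].

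## 2. Background

We use the following standard facts.

**Moduli spaces.** Let $\mathfrak T$ be the algebraic stack of triples of the fixed type. Let $\mathfrak T^{s}_\alpha\subset\mathfrak T^{ss}_\alpha$ be its open substacks of stable and semistable triples. The space $\mathcal N_\alpha$ exists [BG] and is a projective GIT quotient [S], so it is universal for maps from $\mathfrak T^{ss}_\alpha$ to schemes. The map $\mathfrak T^s_\alpha\to\mathcal N^s_\alpha$ is a $\mathbb G_m$-gerbe. Thus smoothness and irreducibility pass to $\mathcal N^s_\alpha$, and the dimension goes up by one.

The same holds for bundles. The spaces $M(n,d)$ and $M^s(n,d)$ are non-empty and irreducible, and universal bundles exist étale locally on $M^s(n,d)$.

**Sequences of equal slope.** Let $0\to T'\to T\to T''\to0$ be an exact sequence of triples of the same $\alpha$-slope. As for bundles, $T$ is semistable if and only if $T'$ and $T''$ are. If $T$ is polystable, then the sequence splits and $T',T''$ are polystable.

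**Extensions of sheaves.** The *class* of a coherent sheaf is its rank and degree. By Riemann–Roch, $\chi(V,W)=\dim\operatorname{Hom}(V,W)-\dim\operatorname{Ext}^1(V,W)$ is the following bilinear function of the classes:
$$\chi(V,W)=\operatorname{rk}V\deg W-\operatorname{rk}W\deg V-(g-1)\operatorname{rk}V\operatorname{rk}W .$$
In particular,
$$\delta=\chi(E_2,E_1)-\chi(E_1,E_1)-\chi(E_2,E_2).\tag{2.1}$$

Our dimension counts rest on the following fact [Ho, Prop. A.3 and Cor. A.5].

> **(E)** The stack of coherent sheaves $V$ of a given class is smooth and irreducible of dimension $-\chi(V,V)$. The stack of exact sequences $0\to S\to E\to F\to0$ with given classes is smooth and irreducible. Its map to the stack of pairs $(S,F)$ is smooth and surjective, with connected fibres of dimension $-\chi(F,S)$.

All stacks below are countable unions of open substacks of finite type over $\mathbb C$.

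**Lemma 1.** *Let $\mathfrak Y$ be a non-empty stack of dimension at least $m$. Let $\mathfrak Z_j\to\mathfrak Y$ be countably many morphisms, injective on automorphism groups, with $\dim\mathfrak Z_j<m$. Then some $\mathbb C$-point of $\mathfrak Y$ lies outside all their images.*

*Proof.* The morphisms are representable. After pulling back to a smooth chart of $\mathfrak Y$, the claim follows because a complex variety is not a countable union of subvarieties of smaller dimension. ∎

**Duality.** The dual triple $T^*=(E_2^*,E_1^*,\phi^*)$ has type $(n_2,n_1,-d_2,-d_1)$ and slope $\alpha-\mu_\alpha(T)$. Duality exchanges saturated subtriples and locally free quotients, so it preserves all three stability notions. It also preserves $\alpha_m,\alpha_M,\delta$, and exchanges the cases $n_1>n_2$ and $n_1<n_2$ of the Theorem. **From now on we assume $n_1\ge n_2$.**

## 3. Slope inequalities and the endpoints

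For a subtriple $T'\subset T$ of type $(n_1',n_2',d_1',d_2')$, put
$$\Delta_\alpha(T')=d_1'+d_2'+\alpha n_2'-(n_1'+n_2')\mu_\alpha(T).$$
Then $T$ is $\alpha$-semistable if $\Delta_\alpha\le0$ on all subtriples. It is $\alpha$-stable if $\Delta_\alpha<0$ on all subtriples other than $0$ and $T$. Since $\mu_\alpha(T)=\mu_1+(\alpha-\alpha_m)n_2/(n_1+n_2)$, we have
$$\Delta_\alpha(T')=(d_1'-\mu_1n_1')+(d_2'-\mu_2n_2')+(\alpha-\alpha_m)\frac{n_1n_2'-n_2n_1'}{n_1+n_2}.\tag{3.1}$$

**Lemma 2.**

(i) *$T$ is $\alpha_m$-semistable if and only if $E_1$ and $E_2$ are semistable.*

(ii) *If $n_1=n_2$, $\phi$ is injective and $E_1,E_2$ are semistable, then $T$ is $\alpha$-semistable for all $\alpha\ge\alpha_m$.*

(iii) *Let $n_1>n_2$ and $\alpha_m>0$. Then $T$ is $\alpha_M$-semistable if and only if $\phi$ is injective and both $E_2$ and $F=\operatorname{coker}\phi$ are semistable bundles.*

(iv) *If $E_1,E_2$ are stable, $\phi\ne0$ and $T$ is $\beta$-semistable, then $T$ is $\alpha$-stable for $\alpha_m<\alpha<\beta$.*

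*Proof.* (i) This follows from (3.1). For "only if", use the subtriples $(E_1',0)$ and $(E_1,E_2')$.

(ii) Every subtriple has $n_2'\le n_1'$, so all three terms of (3.1) are at most $0$.

(iii) Put $\nu=(d_1-d_2)/(n_1-n_2)$. Then $\alpha_M=2(\nu-\mu_2)>0$ and $\mu_{\alpha_M}(T)=\nu$. Let $K=\ker\phi$ have rank $k$. Let $\bar I\subset E_1$ be the saturation of $\operatorname{im}\phi$, and let $\ell$ be the length of $\bar I/\operatorname{im}\phi$. Then
$$\Delta_{\alpha_M}(0,K)=\deg K+(\alpha_M-\nu)k,\qquad \Delta_{\alpha_M}(\bar I,E_2)=\ell-\deg K+\nu k .$$
The sum is $\alpha_Mk+\ell$, so semistability forces $k=\ell=0$.

For both implications we may therefore assume that $\phi$ is injective and $F$ is locally free. There is then an exact sequence of triples of $\alpha_M$-slope $\nu$:
$$0\to(E_2,E_2,\mathrm{id})\to T\to(F,0,0)\to0.\tag{3.2}$$
The last triple is semistable exactly when $F$ is. The first is semistable exactly when $E_2$ is: use (ii) in one direction and the subtriples $(E',E')$ in the other.

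(iv) Let $T'\ne0,T$. By (3.1), $\Delta_{\alpha_m}(T')<0$ unless each $E_i'$ is $0$ or $E_i$. As $\phi\neq0$, the only exception is $T'=(E_1,0)$, and for it (3.1) is negative whenever $\alpha>\alpha_m$. For every other $T'$, the affine function $\alpha\mapsto\Delta_\alpha(T')$ is negative at $\alpha_m$ and at most $0$ at $\beta$. It is therefore negative in between. ∎

**Proof of (1) and (3).** At $\alpha_m$, the sequence
$$0\to(E_1,0,0)\to T\to(0,E_2,0)\to0\tag{3.3}$$
consists of triples of slope $\mu_1$. If $T$ is polystable, it splits with polystable ends. So $\phi=0$ and $E_1,E_2$ are polystable. The converse is immediate.

By Lemma 2(i) and (iii), the following constructions preserve semistability:
$$\begin{aligned}\text{at }\alpha_m:&\quad \rho(T)=(E_1,E_2),&&\sigma(E_1,E_2)=(E_1,E_2,0);\\ \text{at }\alpha_M:&\quad \rho(T)=(E_2,\operatorname{coker}\phi),&&\sigma(E_2,F)=(E_2\oplus F,E_2,\text{inclusion}).\end{aligned}$$
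They work in families, so they induce morphisms between $\mathcal N_\alpha$ and the stated product. Clearly $\rho\sigma=\mathrm{id}$.

The map $\sigma\rho$ replaces (3.3), respectively (3.2), by the split sequence. In any family, multiply the extension class by a parameter $t\in\mathbb A^1$. The result is isomorphic to the original family over $t\ne0$, and is split at $t=0$. Since $\mathcal N_\alpha$ is separated, the original and split families have the same classifying map. Hence $\sigma\rho=\mathrm{id}$. ∎

## 4. First count: existence

**Proposition 3** (Lange's conjecture). *Fix classes of positive rank for $S$ and $F$, with $\mu(S)<\mu(F)$. There is an exact sequence $0\to S\to E\to F\to0$ in which all three terms are stable bundles.*

*Proof.* By (E), the sequences with $S$ and $F$ stable form a non-empty stack $\mathfrak Y$ of dimension
$$m=-\chi(S,S)-\chi(F,F)-\chi(F,S).$$
Take such a sequence with $E$ not stable. Choose a subbundle $G\ne0,E$ with $\mu(G)\ge\mu(E)$, and put
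$$A=S\cap G,\qquad B=S/A,\qquad C=G/A,\qquad H=E/(S+G).$$
Denote their ranks by $a,b,c,h$. There are exact sequences
$$0\to A\to S+G\to B\oplus C\to0,\qquad 0\to S+G\to E\to H\to0 .$$

Let $\mathfrak Z$ be the stack parametrizing four sheaves $A,B,C,H$ of these classes, together with two successive extensions of this shape. Such data determine $S\subset E$, as the preimage of $B$. So an open substack of $\mathfrak Z$ maps to $\mathfrak Y$, injectively on automorphism groups, and its image contains our sequence. By (E),
$$\dim\mathfrak Z=-\sum_{V=A,B,C,H}\chi(V,V)-\chi(B\oplus C,A)-\chi(H,A\oplus B\oplus C).$$
Expanding $m$ with $[S]=[A]+[B]$ and $[F]=[C]+[H]$ gives
$$\dim\mathfrak Z-m=\chi(A,B)+\chi(C,B)+\chi(C,H).\tag{4.1}$$
There are countably many choices of classes. By Lemma 1, it suffices to show that (4.1) is negative.

Put $w(V)=\deg V-\mu(E)\operatorname{rk}V$. The formula for $\chi$ is unchanged if $\deg$ is replaced by $w$. We have
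$$w(A)+w(C)=w(G)\ge0,\qquad w(B)+w(H)=-w(G).$$
Hence (4.1) equals
$$a\,w(B)-h\,w(C)-(b+c)\,w(G)-(g-1)(ab+bc+ch).\tag{4.2}$$

The bundles $S$ and $F$ are stable and $\mu(S)<\mu(E)<\mu(F)$. So $w$ is negative on non-zero subsheaves of $S$, and positive on non-zero quotients of $F$. In particular $w(A)\le0\le w(H)$, which gives $w(B)\le0\le w(C)$. Thus all four terms of (4.2) are at most $0$.

Finally, $C=0$ would give $G\subset S$, and $B=0$ would make $E/G$ a quotient of $F$. Both contradict $w(G)\ge0$. As $C\subset F$ and $B\subset E/G$ are torsion-free, it follows that $bc>0$. So the last term of (4.2) is negative. ∎

From now until the end of §6, assume the hypotheses of (2). If $n_1>n_2$, they imply $\alpha_m>0$.

Let $\mathfrak E$ be the stack of exact sequences $0\to E_2\to E_1\to F\to0$ of coherent sheaves with $E_i$ of class $(n_i,d_i)$. By (E) and (2.1), it is smooth and irreducible of dimension $\delta$. A family of injective maps of bundles has flat cokernel. So the triples with $\phi$ injective form an open substack of both $\mathfrak T$ and $\mathfrak E$.

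Let $\mathfrak U\subset\mathfrak E$ be the open substack where $E_1$ and $E_2$ are stable bundles and

- $F$ is a stable bundle, if $n_1>n_2$;
- $F\cong\mathcal O_D$ for a reduced effective divisor $D$, if $n_1=n_2$.

**Proposition 4.** *The stack $\mathfrak U$ is non-empty. Its triples are $\alpha$-stable for every $\alpha\in(\alpha_m,\alpha_M)$.*

*Proof.* If $n_1>n_2$, then $\mu(E_2)<\mu(F)$, so $\mathfrak U\neq\emptyset$ by Proposition 3.

Let $n_1=n_2$. A surjection from a stable bundle $E_1$ onto $\mathcal O_D$ gives a point of $\mathfrak E$ satisfying the conditions on $E_1$ and $F$. A split sequence with $E_2$ stable gives a point satisfying the condition on $E_2$. These two open sets meet because $\mathfrak E$ is irreducible.

By Lemma 2(iii) and (ii), a triple in $\mathfrak U$ is $\beta$-semistable for $\beta=\alpha_M$ if $n_1>n_2$, and for all $\beta\ge\alpha_m$ if $n_1=n_2$. Now apply Lemma 2(iv). ∎

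This proves **(2a)**.

## 5. Second count: irreducibility

Write $K$, $I$, $Q$ for the kernel, image and cokernel of $\phi$.

**Lemma 5.** *Every component of $\mathfrak T$ has dimension at least $\delta$. If $\operatorname{Hom}(Q,K\otimes\omega)=0$, then $\mathfrak T$ is smooth at $T$.*

*Proof.* Let $W$ be a small smooth affine chart of the stack of pairs of bundles $(E_1,E_2)$. By cohomology and base change, there is a matrix of functions $u(s)\colon V^0\to V^1$, $s\in W$, whose kernel and cokernel compute $H^0$ and $H^1$ of $E_2^*\otimes E_1$, compatibly with base change. The pullback of $\mathfrak T$ to $W$ is the subscheme
$$\{(s,\phi):u(s)\phi=0\}\subset W\times V^0 .$$
Its components have dimension at least $\dim W+\dim V^0-\dim V^1=\dim W+\chi(E_2,E_1)$. By (E) and (2.1), this is the first claim.

Modulo the image of $u(s)$, the derivative of $u(s)\phi$ along $W$ is the obstruction to extending $\phi$ to a first-order deformation of the bundles. So the Jacobian of the equations has the same cokernel as
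$$H^1(\mathcal End\,E_1)\oplus H^1(\mathcal End\,E_2)\to H^1(E_2^*\otimes E_1),\qquad(\xi_1,\xi_2)\mapsto\xi_1\phi-\phi\xi_2 .$$
By Serre duality, this cokernel is dual to the space of maps $\psi\colon E_1\to E_2\otimes\omega$ with $\psi\phi=0$ and $(\phi\otimes1)\psi=0$. That space is $\operatorname{Hom}(Q,K\otimes\omega)$. The Jacobian criterion gives the second claim. ∎

Suppose $T$ is $\alpha$-semistable. Let $K'\subset K$ be a non-zero subsheaf, and let $Q'$ be a quotient of $Q$ of positive rank. The subtriples $(0,K')$ and $(\ker(E_1\to Q'),E_2)$ give $\mu(K')+\alpha\le\mu_\alpha(T)\le\mu(Q')$. Hence
$$\mu(Q')-\mu(K')\ge\alpha,\quad\text{with strict inequality if $T$ is $\alpha$-stable.}\tag{5.1}$$

**Proof of (2b).** Let $T$ be $\alpha$-stable, and suppose there is a non-zero map $Q\to K\otimes\omega$. Let $Q'$ be its image and put $K'=Q'\otimes\omega^{-1}$. Then (5.1) gives $2g-2>\alpha$. So for $\alpha\ge2g-2$ there is no such map, and Lemma 5 gives smoothness. ∎

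**Proof of (2c).** A triple is the same thing as a pair of exact sequences
$$0\to K\to E_2\to I\to0,\qquad0\to I\to E_1\to Q\to0\tag{5.2}$$
with $E_1,E_2$ locally free. Fix the classes of $K,I,Q$, and let $\mathfrak Z$ be the stack of such pairs. It maps to $\mathfrak T$, injectively on automorphism groups. By (E),
$$\dim\mathfrak Z=-\chi(K,K)-\chi(I,I)-\chi(Q,Q)-\chi(I,K)-\chi(Q,I).$$
Expanding (2.1) with $[E_2]=[K]+[I]$ and $[E_1]=[I]+[Q]$ turns this into
$$\dim\mathfrak Z=\delta-\chi(K,Q).\tag{5.3}$$

Suppose that $T$ is $\alpha$-stable with $\alpha\ge g-1$, and that $K\ne0$. Since $n_1\ge n_2$, we have $\operatorname{rk}Q\ge\operatorname{rk}K>0$. By (5.1),
$$\chi(K,Q)=\operatorname{rk}K\,\operatorname{rk}Q\,\bigl(\mu(Q)-\mu(K)-(g-1)\bigr)>0 .$$
So the non-injective triples in $\mathfrak T^s_\alpha$ are covered by countably many stacks of dimension less than $\delta$. By Lemmas 5 and 1, every non-empty open substack of $\mathfrak T^s_\alpha$ contains an injective triple.

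The injective $\alpha$-stable triples are therefore dense in $\mathfrak T^s_\alpha$. They form an open substack of the irreducible stack $\mathfrak E$, and this substack contains $\mathfrak U$. Thus $\mathfrak U$ is open and dense in $\mathfrak T^s_\alpha$, which is irreducible of dimension $\delta$.

If $\alpha>g-1$, the weak inequality in (5.1) already gives $\chi(K,Q)>0$. The same argument then applies to $\mathfrak T^{ss}_\alpha$. ∎

## 6. The birational models

Let $\alpha\ge g-1$. By §5, the image $U$ of $\mathfrak U$ is a smooth dense open subset of $\mathcal N^s_\alpha$.

To prove **(2d)**, it suffices to find an irreducible variety $P$ of the stated form that parametrizes triples, with families existing étale locally, such that each triple of $\mathfrak U$ occurs exactly once. The classifying map is then a bijective morphism from an open subset of $P$ to $U$. In characteristic zero such a morphism is birational.

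Local universal bundles on $M^s(n,d)$ are locally isomorphic, uniquely up to scalars. Therefore the projective bundles below glue, without any coprimality assumption.

**The case $n_1>n_2$.** For stable $F$ and $E_2$ we have $\operatorname{Hom}(F,E_2)=0$, because $\mu(F)>\mu(E_2)$. So
$$\dim\operatorname{Ext}^1(F,E_2)=-\chi(F,E_2)=n_2d_1-n_1d_2+n_2(n_1-n_2)(g-1)=N+1 .$$
The spaces of lines $\mathbb P\operatorname{Ext}^1(F,E_2)$ thus form a $\mathbb P^N$-fibration $P$ over $M^s(n_1-n_2,d_1-d_2)\times M^s(n_2,d_2)$. Every triple of $\mathfrak U$ occurs in $P$, because a sequence with $E_1$ stable does not split. It occurs only once, because $E_2$ and $F$ have only scalar automorphisms.

**The case $n_1=n_2=n$.** Let $D=x_1+\dots+x_d$ be reduced. An inclusion of bundles $E_2\subset E_1$ with quotient $\mathcal O_D$ identifies $E_1$ with a subsheaf of $E_2(D)$. Giving this subsheaf amounts to giving a line in each fibre $E_2(D)|_{x_i}$, that is, a point of $\prod_i\mathbb P(E_2|_{x_i})$. If $E_2$ is stable, its automorphisms fix all these lines.

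Put $M=M^s(n,d_2)$, and let $Y\to M\times X$ be the projective bundle with fibres $\mathbb P(E_2|_x)$. In the $d$-fold fibre product $Y\times_M\dots\times_MY$, take the open set where the $x_i$ are distinct. Let $P$ be its quotient by the free action of the symmetric group $S_d$. By the previous paragraph, each triple of $\mathfrak U$ occurs exactly once in $P$. The fibres of $P\to M\times\operatorname{Sym}^dX$ over reduced divisors are $(\mathbb P^{n-1})^d$.

If $\gcd(n,d_2)=1$, there is a universal bundle on $M\times X$, and it is trivial on a dense open set. Then $P$ is birational to $M\times(X\times\mathbb A^{n-1})^d/S_d$. Over reduced divisors this is a vector bundle of rank $(n-1)d$, so it is birational to $M\times\operatorname{Sym}^dX\times\mathbb P^{(n-1)d}$.

This completes the proof of the Theorem. ∎

## 7. Two complements

Neither of these is used above.

**The bound $g-1$ is sharp in every genus.** Take the type $(3,3,2g-2,g-1)$, so that $\alpha_m=(g-1)/3$. Let $\alpha_m<\alpha<g-1$. Consider the stack $\mathfrak Z$ of diagrams (5.2) in which $K,I,Q$ have classes $(1,0)$, $(2,g-1)$, $(1,g-1)$. It is irreducible by (E). Since $\chi(K,Q)=0$, it has dimension $\delta$ by (5.3).

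By Proposition 3, all five sheaves are stable bundles at a general point of $\mathfrak Z$. The corresponding triple has a filtration with factors $(0,K,0)$, $(I,I,\mathrm{id})$ and $(Q,0,0)$. Each factor is $(g-1)$-semistable of slope $g-1$. So the triple is $(g-1)$-semistable, and it is $\alpha$-stable by Lemma 2(iv).

A triple determines its diagram. Hence the non-injective locus in $\mathfrak T^s_\alpha$ has dimension at least $\delta$, and cannot lie in the boundary of $\mathfrak U$. Thus $\mathcal N^s_\alpha$ is reducible.

**The equal-rank fibre cannot always be made a projective space.** Let $g\ge3$, $n=d=2$, and let $d_2$ be even. Suppose $P$ were birational over $M\times\operatorname{Sym}^2X$ to a $\mathbb P^2$-fibration. A Severi–Brauer surface splits over an extension of degree $1$ or $3$, so the generic fibre of $P$ would have a point of odd degree.

Over $\mathbb C(M\times X^2)$, this fibre is the product of the two conics pulled back from $Y$. A conic with a point of odd degree has a rational point. So the Brauer class of $Y$ would vanish at the generic point of the smooth variety $M\times X^2$, and hence on all of it.

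This contradicts the theorem of [BBGN]. On the moduli space of stable bundles of rank $2$ with fixed determinant of even degree, the Brauer group is $\mathbb Z/2$, and it is generated by the restriction of $Y$ to a point of $X$.
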